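# Weak-field equation of state of the quasi-one-dimensional Ising spin glass: Exact amplitudes and the Chen-Ma scaling function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising spin glass on a strip of arbitrary width is studied in the limit of weak field and low temperature. For coupling densities that behave as $|J|^\mu$ near zero, we prove that the field-dependent part of the free energy approaches a universal scaling function, which we obtain as an explicit continued fraction. Apart from the scaling exponent, the strip enters through only two zero-field constants. At zero temperature we find the exact amplitude of the magnetization of the planar strip for every width and every $\mu$. The amplitude is in closed form for symmetric, sufficiently singular densities and for a frustrated ladder with exponential couplings. For bounded symmetric densities, the coefficient of $h^{1/3}$ vanishes as the width grows.

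## I. Introduction

The response of a spin glass to a weak magnetic field is controlled by large excitations of low energy, and it is one of the main probes of the ground state [1,2]. Exact results on this response are scarce in the presence of frustration.

The chain, which is not frustrated, is well understood at zero temperature. Chen and Ma [3] argued that a coupling density $\rho(J)\simeq A|J|^\mu$ gives $m\propto h^{(\mu+1)/(\mu+3)}$, and Gardner and Derrida [4] computed the prefactor. Monthus and Garel [5] confirmed it numerically and studied the lowest thermal excitations. Rigorous asymptotics exist for random-field chains with a fixed strong coupling [6], where weak links are absent.

Strips are frustrated, and exact results for them mostly concern discrete couplings [7,8]. For continuous couplings and width $w\ge2$, Sepehrinia and Chalangari [9] combined numerical data with a scaling argument to propose

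$$m\propto h^{a/(2+a)},\qquad a=\min\{w(1+\mu),1\}. \tag{1}$$

Their argument does not determine the amplitude, treats curved walls and closed domains only qualitatively, and is restricted to $T=0$. The picture of a long strip as an effective chain with occasional weak links also appears in zero-field droplet arguments [10,11].

In this paper we derive the complete leading behavior in $h$ and $T$, with all shapes of excitations included. To our knowledge neither the amplitude for $w\ge2$ nor the explicit finite-temperature scaling function has been obtained before. We first reduce the strip to a chain and state the results. We then count the weak links of that chain and solve its scaling limit. The last step extends the effective-field method of Ref. [4] to positive temperature. For related continuum limits of random matrix products see Ref. [12].

## II. Model and method

Each column of the lattice is a copy of a fixed connected graph with $w\ge2$ sites, whose bonds we call vertical. Consecutive columns are joined by $w$ horizontal bonds, which form $w$ legs. When the graph is a path we speak of the *planar strip*. Cylinders and prisms are also included. With $\sigma_e$ the product of the two spins of the bond $e$,

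$$\mathscr H=-\sum_eJ_e\sigma_e-h\sum_x\sigma_x .$$

The couplings are independent, with $E|J|<\infty$. Their density $\rho$ is bounded outside every neighborhood of zero and satisfies

$$\rho(J)\sim A|J|^\mu\quad(J\to0),\qquad A>0,\quad\mu>-1. \tag{2}$$

Here $\sim$ means that the ratio tends to one. We do not assume that $\rho$ is symmetric. Let $f(h,T)$ be the free energy per spin of the infinite strip, and let $m=-\partial f/\partial h$, where either one-sided derivative may be used. The letter $C$ denotes constants that do not depend on $h$ or on the sample.

**Rigid columns.** Fix $R>0$ with $P(J>R)>0$. Mark a vertical bond if $J>R$, and a horizontal bond if $|J|<R/(8w)$. Call an even-numbered column *rigid* if all its vertical bonds and all $2w$ horizontal bonds attached to it are marked. These events are independent and have positive probability.

Suppose $|h|<R/(4w)$. If a rigid column is not uniform, setting all its spins up gains at least $2R$ from the vertical bonds and costs at most $R$. Restricting all rigid columns to their two uniform states therefore changes $f$ by $O(Te^{-R/T})$, and not at all at $T=0$.

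The rigid columns cut the strip into independent, identically distributed *segments*. The length $\ell$ of a segment has a geometric tail and mean $\bar\ell$. We assign to a segment its left rigid column and its interior, $n=w\ell$ spins in total. We write $P^\circ$ for probability conditional on the length and the marks. Under $P^\circ$ the couplings are independent, with densities at most $C\rho$.

Fix the two terminal columns to $s,s'=\pm1$ and sum over the interior spins:

$$\psi_{ss'}(h)=T\ln\sum e^{-\mathscr H_{\rm seg}/T}=U+Kss'+bs+b's' . \tag{3}$$

At $T=0$ this is minus the lowest energy. The field-independent energy of the vertical bonds of rigid columns is omitted. The strip has thus become a chain with independent links $(U,K,b,b')$.

## III. Results

For an integer $k\ge1$ put $\alpha_k=k(1+\mu)$. For small $t>0$ define

$$V_k(t)=\begin{cases}t^{\alpha_k},&\alpha_k<1,\\ t\ln(1/t),&\alpha_k=1,\\ t,&\alpha_k>1.\end{cases}$$

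For $k\ge2$ and $\alpha_k\le1$ we also need

$$\lambda_k=\begin{cases}\dfrac{B^k}{\Gamma(1+\alpha_k)\cos(\pi\alpha_k/2)},&\alpha_k<1,\\[2mm] 2B^k/\pi,&\alpha_k=1,\end{cases}\qquad B=2A\,\Gamma(1+\mu)\cos\frac{\pi(1+\mu)}2. \tag{4}$$

Let $a=\min(\alpha_w,1)$ and $\nu=1/(2+a)$. The scaling function is

$$\Phi(\tau)=\frac{1-q(\tau^{2+a})}{\tau}\quad(\tau>0),\qquad \Phi(0)=(2\nu^2)^\nu\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}, \tag{5}$$

where

$$q(z)=\cfrac1{4+H_1z-\cfrac{3^2}{8+\frac12H_2z-\cfrac{5^2}{12+\frac13H_3z-\cdots}}},\qquad H_k=\int_0^\infty(1-\tanh^{2k}y)\,d(y^a). \tag{6}$$

For $a=1$ one has $H_k=1+\frac13+\dots+\frac1{2k-1}$. These numbers also govern the zero-field correlation lengths of the chain [11].

**Theorem 1 (equation of state).** *There are constants $0<\lambda,v<\infty$, depending on $\rho$ and the cross-section, with the following property. Define $\epsilon(h)\to0$ by*

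$$\lambda\epsilon^2V_w(\epsilon)=vh^2 .$$

*Let $h\to0^+$ with $T/\epsilon\to\tau\in[0,\infty)$. If $\tau=0$, assume also that $\alpha_3>a\nu$. Then*

$$f(0,T)-f(h,T)=\frac{vh^2}{2w\epsilon}\,[\Phi(\tau)+o(1)], \tag{7}$$

$$m(h,T)=\frac{vh}{w\epsilon}\,[(1-\nu)\Phi(\tau)-\nu\tau\Phi'(\tau)+o(1)]. \tag{8}$$

*The term with $\Phi'$ is absent at $\tau=0$.*

The extra condition at $\tau=0$ holds whenever $w\le6$ or $\mu>-8/9$. For the planar strip we can remove it at $T=0$.

**Theorem 2 (ground state).** *For the planar strip, for every $w\ge2$ and $\mu>-1$,*

$$m(h,0)\sim\frac1w\Big[\mathcal A_a\frac{vh}{\epsilon}+2\lambda_3h^{\alpha_3}\Big],\qquad\mathcal A_a=(1-\nu)\Phi(0), \tag{9}$$

*where the second term is included only if $\alpha_3\le a\nu$.*

Explicitly,

$$\frac{vh}{\epsilon}\sim\begin{cases}(\lambda v^{1+a}h^a)^{\nu},&\alpha_w\neq1,\\ \big[\tfrac23\lambda v^2h\ln(1/h)\big]^{1/3},&\alpha_w=1.\end{cases}$$

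Thus Eq. (1) acquires a logarithm at $\alpha_w=1$. It fails when $1+\mu<\min\{\frac19,\frac{w-6}{3w}\}$, because the second term in Eq. (9), which comes from single edge spins, then dominates. As a check, formally setting $w=v=1$, $a=1+\mu$ and $\lambda=2A/a$ in the first term gives the Gardner-Derrida formula [4], quoted as Eq. (12) of Ref. [5].

**Theorem 3 (the constants).**

*(a) If $M_L$ is the magnetization of a zero-field ground state of a strip of length $L$, then $v=\lim EM_L^2/L$. For symmetric $\rho$, $v=w$.*

*(b) If $\alpha_w\le1$, then $\lambda=\lambda_w$, given by Eq. (4).*

*(c) If $\rho$ is bounded, then $\lambda\le2\sup\rho$. If it is also continuous, $\lambda$ is given by Eq. (19) below.*

*(d) For the ladder with $\rho(J)=\frac12e^{-|J|}$, $\lambda=\frac12$.*

For Gaussian couplings of any mean, and for every bounded density satisfying Eq. (2), we have $a=1$ and

$$m(h,0)\sim\frac{\mathcal A_1}{w}(\lambda v^2h)^{1/3},\qquad \mathcal A_1=\frac23\,6^{1/3}\,\frac{\Gamma(2/3)}{\Gamma(1/3)}\approx0.612 .$$

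For the ladder in (d) this becomes

$$m(h,0)\sim\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big(\frac{4h}9\Big)^{1/3}.$$

## IV. Analytical derivation of the weak-field scaling

### A. Density of weak domain walls

We begin with one segment at $h=T=0$. Let $\sigma^\pm$ be its almost surely unique ground states for $(s,s')=(+,\pm)$. The *wall* $W$ is the set of bonds on which their products $\sigma_e$ differ. The value of $K$ is then

$$K_0=\sum_{e\in W}J_e\sigma^+_e .$$

Reversing a nonempty set $\Omega$ of interior spins in $\sigma^\pm$ costs $2Y$, where $Y=\sum_{e\in\partial\Omega}J_e\sigma_e^\pm$. Let $\gamma>0$ be the smallest such cost for either ground state. We use two geometrical facts.

* A wall has an odd number of bonds on each leg. Since the cross-section is connected, it has exactly $w$ bonds only if it is a straight cut between two columns.
* The boundary $\partial\Omega$ has an even number of bonds on each leg, and at least two on some leg. It has at least three bonds in total. On the planar strip it has exactly three only if $\Omega$ is a single edge spin.

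Define

$$Q_k(t)=\sup P(|\pm J_1\pm\dots\pm J_k-x|\le t),$$

where the supremum is over the signs and over $x$. Covering an interval by shorter ones gives $Q_k(yt)\le\lceil y\rceil Q_k(t)$.

**Lemma 1.** *For small $t$, $Q_k(t)\le CV_k(t)$. If $k\ge2$ and $\alpha_k\le1$, then for every choice of signs*

$$P(|\pm J_1\pm\dots\pm J_k|\le t)\sim\lambda_kV_k(t).$$

*In that case, for fixed $\kappa>0$, the part of this event on which some $|J_j|>\kappa$ has probability $o(V_k(t))$.*

*Proof.* For $\mu\ge0$ the density is bounded and the claim is immediate. For $\mu<0$ put $\rho_0=A|J|^\mu e^{-|J|}$. For any $\kappa>0$, the difference $|\rho-\rho_0|$ is at most $\kappa\rho_0$ plus a bounded integrable function. A convolution with a bounded factor gives mass $O(t)$ to an interval of length $2t$. This proves the last statement and reduces the others to $\rho_0$.

The Fourier transform of $\rho_0$ is

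$$\hat\rho_0(p)=2A\Gamma(1+\mu)\frac{\cos[(1+\mu)\arctan p]}{(1+p^2)^{(1+\mu)/2}}\sim B|p|^{-1-\mu}\qquad(|p|\to\infty).$$

The $k$-fold convolution gives the interval $[x-t,x+t]$ the mass

$$\frac2\pi\int_0^\infty\hat\rho_0(p)^k\cos(px)\,\frac{\sin pt}{p}\,dp .$$

The upper bound follows from $|\sin pt|\le\min(pt,1)$. Now take $x=0$. For $\alpha_k<1$, rescale $p$ and use

$$\frac2\pi\int_0^\infty p^{-1-\alpha}\sin p\,dp=\frac1{\Gamma(1+\alpha)\cos(\pi\alpha/2)}.$$

For $\alpha_k=1$, the range $1<p<1/t$ gives the logarithm. ∎

**Lemma 2.** *For all $t>0$,*

$$P^\circ(|K_0|\le t)\le C\ell^wQ_w(t),\qquad P^\circ(\gamma\le t)\le C\ell^3Q_3(t).$$

*Proof.* Fix $k$ bonds, and classify the configurations by their terminal spins and their products on these bonds. The lowest energy in a class is $-\sum\sigma_eJ_e$, summed over the $k$ bonds, plus a function of the other couplings. Take two classes with opposite products on all $k$ bonds. Conditioning on the other couplings shows that their lowest energies are within $2t$ of each other with probability at most $CQ_k(t)$.

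For $K_0$, choose one bond of $W$ on each leg. For $\gamma$, choose three bonds on the boundary of the lowest excitation. That excited state is the lowest in its class, because the class does not contain the ground state. A union bound over the $O(\ell^k)$ choices finishes the proof. ∎

These bounds are polynomial in $\ell$. By dominated convergence, we may therefore take limits with the length and the marks fixed.

**Lemma 3.** *The ratio $P^\circ(|K_0|\le t)/V_w(t)$ has a limit as $t\to0$, and*

$$P(|K_0|\le t)\sim\bar\ell\lambda V_w(t),\qquad0<\lambda<\infty. \tag{10}$$

*If $\alpha_w\le1$, then $\lambda=\lambda_w$. Moreover,*

$$\lim_{\kappa\to0}\limsup_{t\to0}\frac{P^\circ(|K_0|\le t,\ \gamma\le\kappa)}{V_w(t)}=0. \tag{11}$$

*Proof.* Up to a null set, coupling space splits into finitely many cones $\mathcal C=\{Y_i>0\text{ for all }i\}$ on which $\sigma^\pm$ are fixed. On each cone $K_0$ is a linear form $X$ in at least $w$ couplings. By the parity on the legs, no $Y_i$ is proportional to $X$.

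*Case $\alpha_w>1$.* This is exactly the condition for $\rho\in L^p$ with $p=w/(w-1)$. By Young's inequality, a convolution of $w$ functions in $L^p$ is bounded by the product of their norms. Hence, for any set $\mathcal B$, the quantity $t^{-1}P^\circ(|X|\le t,\ J\in\mathcal B)$ is a multilinear functional of the bond densities that is bounded in the norm $\|\cdot\|_1+\|\cdot\|_p$, uniformly in $t$ and $\mathcal B$.

Suppose first that the densities are continuous with compact support. For $\mathcal B=\mathcal C$, the functional converges to twice the integral of the joint density over $\mathcal C\cap\{X=0\}$. For $\mathcal B=\{|Y_i|\le\kappa\}$, it has a limit that vanishes as $\kappa\to0$. Such functions are dense in the above norm, so both statements extend to our densities. This gives the existence of the limit and Eq. (11).

To see that $\lambda>0$, take $\ell=2$ with positive vertical bonds. Let the right horizontal bonds lie in $(\kappa,2\kappa)$ and the left ones in $(-\kappa/w,\kappa/w)$, with $\kappa$ small. The middle column then follows the right terminal, and $K_0$ is the sum of the $w$ left couplings. By Eq. (2) and $w\ge2$, this sum lies in $[-t,t]$ with probability at least a positive constant times $t$.

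*Case $\alpha_w\le1$.* Walls that are not straight contribute $O(V_{w+1}(t))=o(V_w(t))$. For a straight cut, Lemma 1 lets us assume that all its bonds are smaller than an arbitrarily small $\kappa$. In particular they are marked.

Remove these bonds. The two remaining pieces, with terminals fixed, have unique ground states and positive gaps, independent of the removed couplings. With probability tending to one as $\kappa\to0$, both gaps exceed $4w\kappa$. The cut is then the wall, and $K_0=\sum\pm J_e$ with signs independent of these $J_e$.

Each fully marked cut therefore contributes $\lambda_wV_w(t)/p_0^w$ asymptotically, where $p_0=P(|J|<R/(8w))$. By the renewal-reward theorem, a segment contains on average $\bar\ell p_0^w$ such cuts. This gives $\lambda=\lambda_w$.

Finally, every $Y_i$ contains a bond outside a given straight cut. Hence $P^\circ(|X|\le t,|Y_i|\le\kappa)\le CQ_w(t)Q_1(\kappa)$, which gives Eq. (11). ∎

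### B. The effective chain at small field and temperature

From now on $h\to0$ and $T/\epsilon\to\tau$. Note that $\epsilon=h^{2\nu+o(1)}$ and $h/\epsilon=h^{a\nu+o(1)}$. In particular $Te^{-R/T}$ is smaller than every power of $h$.

**Fields.** Spin reversal gives $\psi_{-s,-s'}(h)=\psi_{ss'}(-h)$, so

$$b\pm b'=\tfrac12[\psi_{+\pm}(h)-\psi_{+\pm}(-h)],\qquad|b|+|b'|\le nh .$$

Put $\eta=\operatorname{sgn}K$, with $\operatorname{sgn}0=1$, and $g=b+\eta b'$. Almost surely $\eta\to\eta_0=\operatorname{sgn}K_0$ and $g/h\to M_0$, the magnetization of the segment in the state $\sigma^{\eta_0}$.

The replacement $b\to b+ch$, $b'\to b'-ch$ in every link affects only the ends of the chain. It changes $g$ into $g+ch(1-\eta)$. We choose $c$ so that $Eg=0$. This is possible because the $\ell=2$ example above shows that $P(K_0<0)>0$. By dominated convergence,

$$c\to c_0=-\frac{EM_0}{1-E\eta_0},\qquad\frac{Eg^2}{h^2}\to\bar\ell v,\qquad v:=\frac1{\bar\ell}E[M_0+c_0(1-\eta_0)]^2. \tag{12}$$

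A purely ferromagnetic segment has $\eta_0=1$ and $M_0=n$, so $v>0$.

**Couplings.** From Eq. (3),

$$|K-K_0|\le nh+T\ln(1+2^ne^{-\gamma/T}).$$

This is always at most $Cn\epsilon$, and it is $o(\epsilon)$ for fixed $n$ on the event $\gamma>\kappa$. Set

$$\zeta=\bar\ell\lambda V_w(\epsilon)=\bar\ell vh^2/\epsilon^2\to0 .$$

Lemmas 2 and 3 and Eq. (12) now give the following, with energies measured in units of $\epsilon$:

$$\begin{gathered}P(|K|\le y)/\zeta\to y^a,\qquad P^\circ(|K|\le y)\le Cn^{w+1}(1+y)\zeta\qquad(y>0),\\ |b|+|b'|\le Cn\sqrt\zeta,\qquad Eg=0,\qquad Eg^2/\zeta\to1.\end{gathered} \tag{13}$$

**Free energy.** Let $\Lambda(u)=T\ln\cosh(u/T)$, which equals $|u|$ at $T=0$. Define

$$\phi(u,K)=\tfrac12[\Lambda(u+K)-\Lambda(u-K)],\qquad\Psi(u,K)=\tfrac12[\Lambda(u+K)+\Lambda(u-K)]-\Lambda(K).$$

The addition formula for $\cosh$ gives

$$\tanh(\phi/T)=\tanh(u/T)\tanh(K/T),\qquad\Psi=\Lambda(u)-\Lambda(\phi).$$

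Summing over the spins of the chain from left to right generates an effective field $u$, which evolves by

$$u'=\phi(u+b,K)+b' .$$

Each step adds $U+\Lambda(K)+\Psi(u+b,K)+T\ln2$ to $T\ln Z$. At $h=0$ both $u$ and $\Psi$ vanish. Hence, in the original units,

$$w\bar\ell\,[f(0,T)-f(h,T)]=\Delta_{\rm loc}+\Delta_{\rm wall}+O(Te^{-R/T}). \tag{14}$$

Here $\Delta_{\rm wall}$ is the mean of $\Psi(u+b,K)$ per step, and $\Delta_{\rm loc}$ is the mean change of $U+\Lambda(K)$ caused by the field.

**The local term.** Put

$$D_\pm=\psi_{+\pm}(h)+\psi_{+\pm}(-h)-2\psi_{+\pm}(0)\ge0 .$$

The field changes $U$ by $(D_++D_-)/4$ and $K$ by $(D_+-D_-)/4$. Since $\Lambda$ is 1-Lipschitz, $0\le\Delta_{\rm loc}\le E(D_++D_-)/2$.

Let $\theta=\max(h,T)$. With the terminals fixed and any field in $[-h,h]$, the Gibbs probability of not being in the zero-field ground state is at most

$$\Pi=\min(1,e^{3n-\gamma/\theta}).$$

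Indeed there are at most $2^n$ excited states, and each costs at least $\gamma-2nh$.

The variance of the magnetization is then at most $4n^2\Pi$, so $D_\pm\le4n^2\Pi h^2/T$. Its mean is within $2n\Pi$ of the ground-state value, so also $D_\pm\le4n\Pi h$. Together these give $D_\pm\le4n^2\Pi h^2/\theta$. By Lemma 2,

$$E^\circ\Pi\le\sum_{j\ge0}e^{-j}P^\circ\big(\gamma\le(3n+j+1)\theta\big)\le C\ell^4Q_3(\theta).$$

We conclude that

$$0\le\Delta_{\rm loc}\le Ch^2Q_3(\theta)/\theta. \tag{15}$$

If $\tau>0$, this is $o(h^2/\epsilon)$ because $Q_3(\theta)\to0$. If $\tau=0$, use $Q_3(\theta)/\theta\le2Q_3(h)/h$. The bound becomes $O(hV_3(h))$, which is again $o(h^2/\epsilon)$ when $\alpha_3>a\nu$.

### C. The scaling function

We now show, for every $\tau\ge0$ and without any condition on $\alpha_3$, that $\Delta_{\rm wall}\sim\bar\ell vh^2\Phi(\tau)/(2\epsilon)$. We measure all energies in units of $\epsilon$, so that $T\to\tau$ and the claim reads $2\Delta_{\rm wall}/\zeta\to\Phi(\tau)$. Only Eq. (13) is used.

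The functions $\phi$ and $\Psi$ are jointly continuous in $(u,K,T)$ for $T\ge0$ and are 1-Lipschitz in $u$. Also $|\phi|\le\min(|u|,|K|)$. For $u,K\ge0$,

$$u-\phi=\frac T2\ln\frac{1+e^{2(u-K)/T}}{1+e^{-2(u+K)/T}} .$$

Therefore, for a fixed $T_1>0$ with $T\le T_1$,

$$0\le\Psi\le|u|-|\phi|\le S(|u|-|K|),\qquad S(x)=\tfrac12T_1\ln(1+e^{2x/T_1}). \tag{16}$$

**Moment bound.** The quantity $\eta u'=\phi(u+b,|K|)+\eta b'$ lies between $\eta b'$ and $u+g$. If $|K|\le1$, then $|u'|\le1+|b'|$. Using $u^4\le8(u+g)^4+8g^4$, we obtain

$$u'^4\le(u+g)^4+b'^4+\mathbf 1_{|K|\le1}\big[(1+|b'|)^4+g^4-u^4/8\big].$$

For small $h$, Eq. (13) then yields

$$E[u'^4\mid u]\le u^4+C\zeta(1+u^2)-\zeta u^4/16\le(1-\zeta/32)u^4+C'\zeta .$$

Starting from $u=0$, the fourth moment stays bounded, uniformly in the number of steps and in $h$. The recursion is continuous in $u$, so any weak limit point $\pi_h$ of the laws of $u$, averaged along the chain, is stationary. It has bounded fourth moment, and

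$$\Delta_{\rm wall}=\int E\Psi(u+b,K)\,d\pi_h(u).$$

Pass to a subsequence along which $\pi_h\to\pi$ weakly.

**Limit equation.** Let $F$ be even, with bounded first, second and third derivatives. Taylor's formula gives

$$EF(u+g)-F(u)=\tfrac12Eg^2\,F''(u)+O(\zeta^{3/2}).$$

Let $\Xi$ denote either $F(u')-F(u+g)$ or $\Psi(u+b,K)$. Since $F(u')=F(\eta u')$, Eq. (16) gives $|\Xi|\le CS(|u|+Cn-|K|)$. For an integer $y_0\ge0$, Eq. (13) implies

$$\zeta^{-1}E\big[|\Xi|;\,|K|\ge y_0\big]\le C\,E\sum_{j\ge y_0}n^{w+1}(2+j)\,S(|u|+Cn-j).$$

The right side is $O(1+|u|^3)$. It tends to zero as $y_0\to\infty$, uniformly for bounded $u$.

On the event $|K|<y_0$, setting $b=b'=0$ changes the mean of $\Xi$ by $O(\zeta^{3/2})$. On this range the measure $\zeta^{-1}P(|K|\in dy)$ converges weakly to $d(y^a)$. Hence $\zeta^{-1}E\Xi$ converges locally uniformly in $u$, and the fourth-moment bound allows us to integrate the limit. Stationarity gives

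$$\int\Big\{\tfrac12F''(u)+\int_0^\infty[F(\phi(u,y))-F(u)]\,d(y^a)\Big\}\,d\pi(u)=0, \tag{17}$$

and

$$2\Delta_{\rm wall}/\zeta\to\Phi_\pi:=2\int\!\!\int_0^\infty\Psi(u,y)\,d(y^a)\,d\pi(u)<\infty .$$

Here $\phi$ and $\Psi$ are taken at temperature $\tau$. It remains to show that $\Phi_\pi=\Phi(\tau)$, whatever the subsequence.

**Positive $\tau$.** Let $q_k=\int\tanh^{2k}(u/\tau)\,d\pi$, so that $q_0=1$ and $q_k\to0$. Choosing $F=\Lambda$ in Eq. (17) gives $\Phi_\pi=(1-q_1)/\tau$. Choosing $F=\tanh^{2k}(u/\tau)$ gives a closed recurrence:

$$(2k-1)q_{k-1}-4kq_k+(2k+1)q_{k+1}=\frac{zH_k}{k}\,q_k,\qquad z=\tau^{2+a}. \tag{18}$$

A solution of Eq. (18) has no positive interior maximum and no negative interior minimum. So the first $N$ equations have a unique solution $q^{(N)}$ with $q_0^{(N)}=1$ and $q^{(N)}_{N+1}=0$, and

$$0\le q_1-q_1^{(N)}\le q_{N+1}\to0 .$$

Gaussian elimination shows that $q_1^{(N)}$ is the $N$th convergent of Eq. (6). Thus the continued fraction converges and $q_1=q(z)$.

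We also need differentiability. The convergent $q_1^{(N)}$ is the $(1,1)$ entry of $(\mathsf M_0+z\mathsf M_1)^{-1}$, where both matrices are symmetric and positive definite. It is therefore a positive combination of terms $1/(z+z_i)$ with $z_i>0$. For $\operatorname{Re}z>0$ its modulus is at most $q_1^{(N)}(\operatorname{Re}z)\le1$. By Vitali's theorem, $q$ is analytic in that half-plane.

**Zero $\tau$.** Now $|\phi(u,y)|=\min(|u|,y)$. Let $G(x)=\pi(|u|>x)$. Fubini's theorem turns Eq. (17) and the definition of $\Phi_\pi$ into

$$\int F''\,d\pi=2\int_0^\infty F'(x)\,x^aG(x)\,dx,\qquad\Phi_\pi=2\int_0^\infty x^aG(x)\,dx .$$

Test functions with $F'$ compactly supported away from zero give $G''=2x^aG$ on $(0,\infty)$. The choice $F=\kappa\ln\cosh(u/\kappa)$ gives $\pi(\{0\})\le\kappa\Phi_\pi$ for every $\kappa>0$, so $G(0)=1$.

The bounded solution is proportional to $\sqrt x\,\mathsf K_\nu(2\sqrt2\,\nu x^{1/(2\nu)})$, where $\mathsf K_\nu$ is the modified Bessel function. Its expansion at the origin yields

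$$\Phi_\pi=-G'(0)=(2\nu^2)^\nu\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)} .$$

Together with Eqs. (14) and (15), this proves Eq. (7).

**Magnetization.** Apply Eq. (7) at the field $xh$, using $\epsilon(xh)/\epsilon(h)\to x^{2\nu}$. The convex functions

$$x\mapsto\frac{2w\epsilon(h)}{vh^2}\,[f(0,T)-f(xh,T)]$$

converge to the differentiable function $x^{2-2\nu}\Phi(\tau x^{-2\nu})$. Their one-sided derivatives at $x=1$ therefore converge to its derivative. This is Eq. (8), and Theorem 1 is proved. ∎

### D. Contribution of the edge spins

For Theorem 2 it remains to treat the planar strip at $T=0$ with $\alpha_3\le a\nu$. In this case $w\ge7$ and $\alpha_3\le1/3$. The estimates leading to Eq. (15) allow us to fix the length and the marks.

At $T=0$,

$$U+|K|=\max_\pm\,[\psi_{+\pm}(0)+D_\pm/2].$$

The change of this quantity caused by the field is at most $nh$, and it equals $D_{\eta_0}/2$ unless $|K_0|\le nh$. Only excitations with $Y\le nh$ can contribute to $D_{\eta_0}$. By Lemmas 1 and 2, each of the following events has probability $o(h^{\alpha_3})$ and can be discarded:

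* $|K_0|\le nh$.
* An excitation with four or more boundary bonds has $Y\le nh$.
* Two different edge spins both have $Y\le nh$. One of the two forms contains a bond absent from the other, so this probability is $O(Q_3(h)Q_1(h))$.

Otherwise at most one edge spin responds to the field, and it contributes $D_{\eta_0}/2=(h-Y)_+$.

As in Lemma 3, we may take the three bonds of this spin smaller than an arbitrarily small $\kappa$. With probability tending to one as $\kappa\to0$, its neighbors are then fixed by the ground state of the segment with this spin removed. Thus $Y=|\pm J_1\pm J_2\pm J_3|$, with signs independent of these three couplings.

Each column has two edge sites, and a site with a small vertical bond cannot belong to a rigid column. The renewal-reward count and Lemma 1 give

$$\Delta_{\rm loc}\sim2\bar\ell\int_0^h\lambda_3t^{\alpha_3}\,dt .$$

Add $\Delta_{\rm wall}$ and repeat the convexity argument, along subsequences on which the ratio of the two terms converges in $[0,\infty]$. This gives Eq. (9). ∎

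### E. The two constants

**Part (a).** In the zero-field ground state the rigid columns obey $s_{j+1}=\eta_{0,j}s_j$, and segment $j$ has magnetization $s_jM_{0,j}$. The sum $\sum_js_j(1-\eta_{0,j})$ telescopes. Hence, up to end terms with bounded second moments, $M_L$ equals the martingale

$$\sum_js_j\,[M_{0,j}+c_0(1-\eta_{0,j})],$$

stopped when it reaches column $L$. Wald's identities and Eq. (12) give $EM_L^2\sim vL$. For symmetric $\rho$, reversing all couplings at one site shows that $E\sigma_x\sigma_y=0$ for $x\ne y$. Thus $v=w$.

**Part (b)** is contained in Lemma 3.

**Part (c).** Consider the infinite strip at $h=T=0$ and a bond $e$ on the first leg. As $J_e$ increases, the ground-state product $\sigma_e$ switches once, at a critical value $J_e^*$ in the sense of Ref. [13]. Let $W_e$ be the set of bonds that switch with it. Neither $J_e^*$ nor $W_e$ depends on $J_e$. The cheapest way to change $\sigma_e$ is to switch $W_e$, at cost $2|J_e-J_e^*|$.

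Let $r_e$ be the number of first-leg bonds in $W_e$. Put $\omega_e=1/r_e$ if $r_e$ is odd, and $\omega_e=0$ otherwise. Summing over the first leg of a segment, define

$$\mathcal N=\sum_e\omega_e\,\mathbf 1\{|J_e-J_e^*|\le t\}.$$

For $2t<R$, the excitations counted here keep the rigid columns uniform, and $W_e$ lies in the segment of $e$. An odd $r_e$ means that $ss'$ is reversed. Hence $\mathcal N\le\ell\,\mathbf 1\{|K_0|\le t\}$, and $\mathcal N=\mathbf 1\{|K_0|\le t\}$ when $\gamma>2t$.

Lemmas 2 and 3 give $E\mathcal N\sim\bar\ell\lambda t$. The renewal-reward theorem gives $E\mathcal N=\bar\ell\,E[\omega_e\mathbf 1\{|J_e-J_e^*|\le t\}]$. Integrating over $J_e$, we find $\lambda\le2\sup\rho$ and, for continuous $\rho$,

$$\lambda=2E\big[\omega_e\,\rho(J_e^*)\big]. \tag{19}$$

**Part (d).** We use the standard rung variables of the ladder. Let $\xi_i$ be the product of the two spins of rung $i$. Let $e,e'$ be the horizontal bonds between rungs $i$ and $i+1$, with couplings $J,J'$. Then $\sigma_e\sigma_{e'}=\xi_i\xi_{i+1}$. Minimizing over everything else leaves, up to a constant, the energy

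$$-J\sigma_e-J'\sigma_{e'}-I\sigma_e\sigma_{e'},$$

where $I$ is independent of $J$ and $J'$. It follows that $|J_e^*|=\min(|J'|,|I|)$.

If $|J'|<|I|$, both bonds switch together. Then $W_e=\{e,e'\}$ and $\omega_e=1$.

If $|J'|>|I|$, the variables $\xi$ reverse on a finite interval with one end at this plaquette. At the other end, the weaker of the two horizontal bonds switches. Interchanging the two horizontal couplings of any other plaquette leaves the minimization over $\xi$ unchanged. That weaker bond therefore lies on either leg with probability $\frac12$, independently of $J'$ and $I$, and $\omega_e$ has conditional mean $\frac12$.

For $\rho=\frac12e^{-|J|}$, Eq. (19) becomes

$$\lambda=E\Big[\int_0^{|I|}e^{-2y}\,dy+\tfrac12e^{-2|I|}\Big]=\tfrac12 ,$$

whatever the law of $I$. This completes the proof of Theorem 3. ∎

## V. Summary and discussion

We have obtained the weak-field equation of state of quasi-one-dimensional Ising spin glasses. The scaling function depends only on $a$. Walls of every shape enter through the single constant $\lambda$, and a bias of the couplings affects only $\lambda$ and $v$. Closed domains enter the magnetic variance $v$ through the ground state, while their own response to the field is of lower order except in the edge-spin regime of Theorem 2.

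For $a=1$ and $\alpha_w>1$, the result at positive scaled temperature takes the form

$$m\simeq\frac{vh}{wT}\,\big[1-q(z)+zq'(z)\big],\qquad z=\frac{\lambda T^3}{vh^2}.$$

At large $z$ the bracket is $1-2/z+O(z^{-2})$, a Curie law with a cubic correction proportional to $T^{-4}$. At zero temperature it is replaced by the $h^{1/3}$ law with amplitude $\mathcal A_1$. Both $\lambda$ and $v$ are zero-field quantities, so a numerical test of these formulas needs no fitted parameter.

Reference [9] asked why the exponent $1/3$ differs from the larger values measured in two dimensions. For bounded symmetric $\rho$, Theorems 1 and 3 give

$$\lim_{h\to0}\frac{m(h,0)}{h^{1/3}}=\mathcal A_1\Big(\frac\lambda w\Big)^{1/3}\le\mathcal A_1\Big(\frac{2\sup\rho}{w}\Big)^{1/3}.$$

The coefficient of $h^{1/3}$ thus vanishes as $w\to\infty$, and the strip law does not conflict with a larger two-dimensional exponent.

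Our results hold at fixed width and bounded $T/\epsilon$, and we give no rate of convergence. They do not determine the two-dimensional exponent. For $\alpha_w>1$ we have evaluated $\lambda$ in closed form only for the exponential ladder, and its precise dependence on the width remains open.
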